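\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hi}{\textnormal{H}}
\newcommand{\E}{\textnormal{E}}
\newcommand{\X}{\textnormal{X}}
\newcommand{\mq}{\mathbf{q}}
\newcommand{\PS}{(\textnormal{PS})^{*}_\tau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Local Linking Theorem for\\ Relativistic Action Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Garz\'on and L\'opez-Mart\'inez that provides two nonzero critical points for Szulkin-type functionals with a local linking, when Palais--Smale sequences are compact only in a weak sense and only at nonzero levels. The original proof builds a min-max geometry from the gradient flow of a regularized functional. We use finitely many iterates of the proximal map instead, and need no regularized functional, differential equation, variational principle or min-max theorem. The only results quoted are the existence and continuity of the proximal map of a convex function and the basic properties of the Brouwer degree.
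\end{abstract}

\section{Introduction}

A theorem of Brezis and Nirenberg \cite[Theorem 4]{BN} reads as follows. \textsl{Suppose that a $\mathcal C^1$ functional on a Banach space $X_1\oplus X_2$, where $X_1$ has finite dimension, satisfies the Palais--Smale condition and has a finite negative infimum. If, near the origin, it is nonpositive on $X_1$ and nonnegative on $X_2$, then it has two critical points besides the origin.}

This sign condition, called local linking, goes back to Li and Liu \cite{LL}. Versions of the theorem for locally Lipschitz functionals appear in \cite{KKP,Wu}, and a version for functionals of Szulkin's type \cite{Szu} appears in \cite{LMM}. All of them ask for compactness in norm. That requirement is ill suited to relativistic actions such as
\[
\I(q)=\int_\Omega\Big(1-\sqrt{1-|\nabla q|^2}+F(x,q,\nabla q)\Big)\,dx ,
\]
for which the constraint $|\nabla q|\le1$ supplies only weak$^*$ compactness of the gradients; see \cite{ABT}. Garz\'on and L\'opez-Mart\'inez \cite[Theorem 2.1]{GL} recently proved a local linking theorem under this kind of compactness, and applied it to the Lorentz force equation and to the prescribed mean curvature equation in Minkowski space.

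Their proof, the only one we know of, occupies \cite[Sections 2.2--2.5]{GL}. It passes to the Ekeland--Lasry regularization $\I_\varepsilon$ \cite{EL}, a tool also used for relativistic actions in \cite{BP}, and estimates $\I_\varepsilon$ uniformly in $\varepsilon$. It then studies the lifespan and the Lipschitz dependence of a normalized gradient flow of $\I_\varepsilon$, and sends that flow back to the domain of $\I$. The resulting boundary map is extended with finite energy, and an intersection lemma from \cite{BN} and the non-smooth min-max principle of \cite{ABT} finish the argument.

Here we prove the same result, Theorem~\ref{thm:main} below, by iterating the proximal map $\omega$ of $\I$. This map is continuous, preserves the domain and lowers the energy. The key observation is that, for any compact set $C$ in the domain, the maximum of $\I$ on $\omega^n(C)$ tends to the level of a Palais--Smale sequence. We apply it to a point, to a sphere and to a cone, and conclude with the Brouwer degree.

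The ingredients have their own history. The map $\omega$ is Moreau's \cite{Mor}. It occurs in \cite{EL}, and it is the map that returns the flow to the domain in \cite{GL}. Its iteration is the proximal point algorithm \cite{Mar,Roc}, studied for semiconvex functions in \cite{BDLM}. Applying a discrete descent map to a whole compact family is the idea of Birkhoff's curve shortening \cite{Bir}; see \cite[Section 4.2]{CM}. Pushing a small sphere towards the minimizer and joining it to that point by segments comes from \cite{BN}, and our estimate along the segments is a variant of \cite[Lemma 2.1]{GL}. The final contradiction is an elementary form of the Morse-theoretic approach to three critical points theorems \cite{Liu,LS,Per}. What we add is that the iteration of $\omega$ can replace both the flow and the min-max principle.

Section~\ref{sec:main} states the theorem. The argument is sketched in Section~\ref{sec:scheme}, prepared by three lemmas in Sections~\ref{sec:prox} and~\ref{sec:degree}, and carried out in Section~\ref{sec:proof}. No result of \cite{GL} is used.

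\section{The local linking theorem}\label{sec:main}

We work in the setting of \cite[Section 2]{GL}. Let $\Hi$ be a real Hilbert space with norm $\|\cdot\|$, continuously embedded in a Banach space $\E$. Let $\Hi=\Hi_1\oplus\Hi_2$ be a direct sum of closed subspaces, not necessarily orthogonal, with $\dim\Hi_1<\infty$. Topological notions refer to the norm of $\Hi$ unless we say otherwise, and $[q,p]$ is the segment from $q$ to $p$.

\begin{definition}
A closed convex set $\K\subset\Hi$, equipped with a topology $\tau$, is a \emph{$\tau$-domain} if the sets $\{p\in\K:\|p-q\|_\E\le\eta\}$, with $q\in\K$ and $\eta>0$, are $\tau$-compact, and $\tau$-convergent sequences converge in $\E$ to the same limit.
\end{definition}

Given a $\tau$-domain $\K$, the class $\X(\K)$ consists of the functionals $\I=\Psi+\F$ such that:
\begin{enumerate}
\item[(H1)] $\Psi:\Hi\to(-\infty,\infty]$ is proper, convex and finite exactly on $\K$, and $\Psi|_\K$ is continuous and $\tau$-lower semicontinuous;
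\item[(H2)] $\F\in\mathcal C^1(\Hi;\R)$, and $\F|_\K$ is continuous for the norm of $\E$.
\end{enumerate}
In particular, $\I$ is continuous on $\K$ and lower semicontinuous on $\Hi$.

\begin{definition}
A point $q\in\K$ is \emph{critical} if $\Psi(p)-\Psi(q)+\F'(q)[p-q]\ge0$ for all $p\in\K$. A sequence $\{q_n\}\subset\K$ is a \emph{Palais--Smale sequence at level $c\in\R$} if $\I(q_n)\to c$ and, for some positive numbers $\epsilon_n\to0$,
\begin{equation}\label{eq:PS}
\Psi(p)-\Psi(q_n)+\F'(q_n)[p-q_n]\ge-\epsilon_n\|p-q_n\|,\quad\text{for all }p\in\K.
\end{equation}
Condition $\PS$ holds if, whenever $c\ne0$, each such sequence has a subsequence that $\tau$-converges to a critical point at level $c$.
\end{definition}

\begin{theorem}[Garz\'on and L\'opez-Mart\'inez]\label{thm:main}
Let $\I\in\X(\K)$ satisfy $\PS$ and $-\infty<\inf_\Hi\I<0=\I(0)$. Suppose that there are $r>0$ and $g:(0,r]\to(0,\infty)$ such that
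\begin{equation}\label{eq:link}
\begin{cases}
\I(q)\le0,&\text{if }q\in\Hi_1\text{ and }0<\|q\|\le r,\\
\I(q)\ge g(\|q\|),&\text{if }q\in\Hi_2\text{ and }0<\|q\|\le r,
\end{cases}
\end{equation}
and that $\I+\mu\|\cdot\|^2$ is convex for some $\mu\ge0$. Then $\I$ has at least two nonzero critical points.
\end{theorem}

\begin{remark}
In \cite{GL}, the equality $\I(0)=0$ is recorded just after the statement, as a consequence of \eqref{eq:link}. It does follow, by continuity of $\I|_\K$ along segments, when $\Hi_1\ne\{0\}$ and $\K\cap\Hi_2\ne\{0\}$. In the remaining cases it has to be read as part of the hypotheses, as the example $\I(q)=q^2-1$ on $\Hi=\Hi_1=\R$ shows. We have therefore displayed it. The proof below covers these cases too.
\end{remark}

From now on, $\I$ satisfies the hypotheses of Theorem~\ref{thm:main}, and we write
\[
D=\{y\in\Hi_1:\|y\|\le r\},\qquad S=\{y\in\Hi_1:\|y\|=r\},\qquad M=\{q\in\Hi_2:\|q\|\le r\}.
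\]

\subsection{Scheme of the proof}\label{sec:scheme}

The discs $D$ and $M$ cross at the origin. If $D$ is deformed off $M$ while its boundary $S$ avoids $M$, then at some moment it meets the rim of $M$, where $\I\ge g(r)$.

Assuming that there is only one nonzero critical point $\mq$, we produce such a deformation below the level $g(r)$. Iterating $\omega$ brings $S$ so close to $\mq$ in $\E$ that the cone over $\omega^n(S)$ with vertex $\mq$ has negative energy. The cone over $\omega^n(D)$ may have large energy, but further iterations bring it below $g(r)$. Since only finitely many iterates enter the deformation, it is continuous in $\Hi$ whether or not the orbits converge.

\subsection{The proximal map}\label{sec:prox}

We use the following standard fact \cite{Mor}: if $J:\Hi\to(-\infty,\infty]$ is proper, convex and lower semicontinuous, then for each $x\in\Hi$ the function $J+\|\cdot-x\|^2$ has a unique minimizer, which is a $1$-Lipschitz function of $x$. Put $\lambda=\mu+1$.

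\begin{lemma}\label{lem:prox}
There is a continuous map $\omega:\K\to\K$ such that, for every $q\in\K$ and $w=\omega(q)$,
\begin{align}
\I(p)+\lambda\|p-q\|^2&\le\I(q),&&\text{for all }p\in[q,w],\label{eq:descent}\\
\Psi(p)-\Psi(w)+\F'(w)[p-w]&\ge-2\lambda\|w-q\|\,\|p-w\|,&&\text{for all }p\in\K.\label{eq:slope}
\end{align}
In particular, the fixed points of $\omega$ are critical.
\end{lemma}

\begin{proof}
Take $J=\I+\mu\|\cdot\|^2$. By the fact above, the convex function
\[
\Phi(p):=\I(p)+\lambda\|p-q\|^2=J(p)+\|p-\lambda q\|^2-\lambda\mu\|q\|^2
\]
has a unique minimizer $w=\omega(q)\in\K$, depending continuously on $q$. Convexity gives $\Phi\le\Phi(q)=\I(q)$ on $[q,w]$, which is \eqref{eq:descent}. For $p\in\K$ and $t\to0^+$, the convexity of $\Psi$ yields
\[
0\le\Phi(w+t(p-w))-\Phi(w)\le t\big(\Psi(p)-\Psi(w)+\F'(w)[p-w]+2\lambda\langle w-q,p-w\rangle\big)+o(t),
\]
and \eqref{eq:slope} follows.
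\end{proof}

\begin{lemma}\label{lem:level}
Let $C\subset\K$ be compact and nonempty. Then the numbers $c_n=\max_{\omega^n(C)}\I$ are nonincreasing and have a finite limit $c(C)$. Every sequence $p_n\in\omega^n(C)$ with $\I(p_n)\to c(C)$ is a Palais--Smale sequence. Consequently, $c(C)$ is zero or a critical value.
\end{lemma}

\begin{proof}
The first assertion holds by \eqref{eq:descent}, since $\I$ is bounded from below. Write $p_n=\omega(q_n)$ with $q_n\in\omega^{n-1}(C)$. By \eqref{eq:descent},
\[
\lambda\|p_n-q_n\|^2\le c_{n-1}-\I(p_n)\to0,
\]
so $\{p_n\}$ satisfies \eqref{eq:PS} by \eqref{eq:slope}. For the last assertion, choose $p_n$ with $\I(p_n)=c_n$ and apply $\PS$.
\end{proof}

\subsection{An intersection lemma}\label{sec:degree}

We recall the homotopy invariance of the Brouwer degree \cite[Chapter 2]{Llo}. Let $U$ be a bounded, relatively open subset of $[0,1]\times\R^d$, with slices $U_t=\{y:(t,y)\in U\}$. If $f:\overline U\to\R^d$ is continuous and all its zeros lie in $U$, then $\deg(f(t,\cdot),U_t,0)$ does not depend on $t$. (The degree on the empty set is zero.) The next lemma takes the place of \cite[Lemma 3]{BN}.

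\begin{lemma}\label{lem:degree}
Let $h:[0,1]\times D\to\Hi$ be continuous, with $h(0,y)=y$ for all $y\in D$, and $h(t,y)\notin M$ whenever $y\in S$ or $t=1$. Then some value of $h$ lies in $\Hi_2$ and has norm $r$.
\end{lemma}

\begin{proof}
For $\Hi_1=\{0\}$ this is the intermediate value theorem. Otherwise, suppose that the conclusion fails. Let $\pi$ be the projection onto $\Hi_1$ along $\Hi_2$, and set
\[
f=\pi\circ h,\qquad U=\{(t,y)\in[0,1]\times D:\ \|y\|<r,\ \|h(t,y)\|<r\}.
\]
If $(t,y)\in\overline U$ is a zero of $f$, then $h(t,y)\in M$. Hence $y\notin S$, $\|h(t,y)\|\ne r$ and $t\ne1$. Thus all such zeros lie in $U$, and the degree at $t=1$ is $0$. At $t=0$ it is the degree of the identity on a ball centered at the origin, namely $1$. This contradicts homotopy invariance.
\end{proof}

\subsection{Homotopy argument}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
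By hypothesis, $\I\le0$ on $D$ and $\I\ge0$ on $M$. In particular, $D\subset\K$.

\medskip
\noindent\emph{Step 1: a point.} Choose $q_0$ with $\I(q_0)<0$. By Lemma~\ref{lem:level}, $m:=c(\{q_0\})<0$ is the level of a critical point $\mq$, and $\mq\ne0$. Suppose, for a contradiction, that there is no other nonzero critical point. Then the same lemma gives
\begin{equation}\label{eq:two}
c(C)\in\{m,0\},\quad\text{for every nonempty compact set }C\subset\K.
\end{equation}
In particular, $\I(q)\ge c(\{q\})\ge m$ for all $q\in\K$.

\medskip
\noindent\emph{Step 2: the sphere.} We claim that, for some $n\ge1$,
\begin{equation}\label{eq:segments}
\I<0\ \text{ on }[p,\mq],\quad\text{for every }p\in\omega^n(S).
\end{equation}
We may assume that $S\neq\emptyset$. Every $y\in S$ satisfies $\I(\omega(y))<0$: either $\omega(y)\ne y$ and \eqref{eq:descent} applies, or $y=\omega(y)$ is critical and so equals $\mq$. Therefore $c(S)<0$, and $c(S)=m$ by \eqref{eq:two}.

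If the claim is false, then for each $n$ there are $p_n\in\omega^n(S)$ and $t_n\in[0,1]$ such that $u_n=(1-t_n)p_n+t_n\mq$ satisfies $\I(u_n)\ge0$. Since $m\le\I(p_n)\le\max_{\omega^n(S)}\I\to m$, Lemma~\ref{lem:level} shows that $\{p_n\}$ is a Palais--Smale sequence at level $m$. The only critical point at this level is $\mq$, so $\PS$ gives $p_n\to\mq$ in $\E$ along a subsequence. Along it $u_n\to\mq$ in $\E$ as well. By the convexity of $\Psi$ and (H2),
\[
0\le\I(u_n)\le(1-t_n)\I(p_n)+t_nm+\big(\F(u_n)-(1-t_n)\F(p_n)-t_n\F(\mq)\big)\longrightarrow m<0.
\]
This is absurd, and the claim follows.

\medskip
\noindent\emph{Step 3: the cone.} Fix $n$ as in \eqref{eq:segments}, and define
\[
\gamma(t,y)=(1-t)\,\omega^n(y)+t\,\mq,\qquad(t,y)\in[0,1]\times D.
\]
The image $C$ of $\gamma$ is a compact subset of $\K$. By \eqref{eq:two}, $c(C)\le0$, so there is $k$ such that $\I<g(r)$ on $\omega^k(C)$. Let $h:[0,1]\times D\to\K$ be the concatenation of
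\begin{enumerate}
\item[(a)] the homotopies $(1-t)\,\omega^j(y)+t\,\omega^{j+1}(y)$, for $j=0,\dots,n+k-1$, which lead from the inclusion of $D$ to $\omega^{n+k}|_D$;
\item[(b)] the homotopy $\omega^k(\gamma(t,y))$, which leads from $\omega^{n+k}|_D$ to the constant $\omega^k(\mq)$.
\end{enumerate}
The set $A=S\cup\{\I<0\}$ is disjoint from $M$. If $q\in A$, then $[q,\omega(q)]\subset A$, because by \eqref{eq:descent} every point of this segment other than $q$ has negative energy. Together with \eqref{eq:segments} and $\mq\in A$, this shows that $h(t,y)\in A$ whenever $y\in S$ or $t=1$. By Lemma~\ref{lem:degree} and \eqref{eq:link}, some value of $h$ has energy at least $g(r)$. However, $\I\le0$ along (a), by \eqref{eq:descent}, and $\I<g(r)$ along (b), by the choice of $k$. This contradiction proves the theorem.
\end{proof}

\begin{remark}
The contradiction only required $\mq$ to be the sole critical point in $S\cup\{\I\ne0\}$. Hence, if $S$ contains no critical point, there are two critical points at nonzero levels. This is the form needed to obtain non-constant solutions of the Lorentz force equation in \cite[Section 3]{GL}. Note also that the proof uses neither the $\tau$-compactness of balls nor the $\tau$-lower semicontinuity of $\Psi$.
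\end{remark}

\end{document}
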